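\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lin}{{\mathcal L}}

\title[Carleman's condition and domain stability]{The Lumer--Phillips theorem under Carleman's condition and sharp domain stability for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arendt, Chalendar and Moletsane showed that surjective dissipative relations are $m$-dissipative, and that Dirichlet heat semigroups converge strongly in the supremum norm under suitable perturbations of a regular, stable domain. We sharpen both results. Surjectivity is replaced by Carleman's growth condition on iterated preimages of a total set of vectors, and no weaker growth condition suffices. For arbitrary open sets in $\R^d$ we prove that the heat semigroup, in the operator norm of $L^\infty$, is a Lipschitz function of one elliptic solution. The best constant is asymptotic to $\sqrt{d/4\pi}$. Necessary and sufficient conditions for domain convergence follow.
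\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Linear relations on a real or complex Banach space $X$, that is, subspaces $A\subset X\times X$, are the natural generators of degenerate semigroups. They appear as soon as the heat semigroups of different open sets are made to act on one function space. From this point of view Arendt, Chalendar and Moletsane \cite{ACM} obtained a variant of the Lumer--Phillips Theorem \cite{LP} and a theorem on uniform convergence for the heat equation on varying domains. The present article gives sharp forms of these two results.

A relation $A$ is \emph{dissipative} if $\|\lambda x\|\le\|\lambda x-y\|$ for all $(x,y)\in A$ and $\lambda>0$. It is \emph{$m$-dissipative} if also $\ran(1-A)=X$, where $\mu-A=\{(x,\mu x-y):(x,y)\in A\}$. Our starting point is the following result.

\begin{thm}[{\cite[Theorem 1.2]{ACM}}]\label{th:ACM}
Every dissipative relation with range $X$ is $m$-dissipative and invertible.
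\end{thm}

A dense range is not enough here. To find out how much solvability is needed we measure the growth of iterated preimages. We call $(M_n)_{n\ge1}\subset(0,\infty)$ a \emph{Carleman sequence} if
\begin{equation}\label{eq:Carleman}
\sum_{n\ge1}\frac1{L_n}=\infty,\qquad\text{where } L_n:=\inf_{k\ge n}M_k^{1/k}\text{ and }\frac10:=\infty .
\end{equation}
Examples are $C^n$, $n!$ and $(n\log(n+1))^n$. We say that $y\in X$ is a \emph{Carleman vector of $A$ at $\mu$} if there are a Carleman sequence $(M_n)$ and vectors $x_n$ with
\[ y\in(\mu-A)^nx_n\quad\text{and}\quad\|x_n\|\le M_n\qquad(n\ge1). \]
Here $y\in B^nx$ means that there are $z_0=x,z_1,\dots,z_n=y$ with $(z_{k-1},z_k)\in B$ for all $k$.

\begin{thm}\label{th:LP}
For a dissipative relation $A$ the following are equivalent:
\begin{itemize}
\item[(i)] the closure $\overline A$ is $m$-dissipative;
\item[(ii)] the Carleman vectors of $\overline A$ at points $\mu$ with $\re\mu\ge0$ span a dense subspace of $X$.
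\end{itemize}
If those at $\mu=0$ span a dense subspace, then $\overline A$ is also injective.
\end{thm}

Both $\mu$ and $(M_n)$ may depend on the vector. The classical range condition corresponds to $\mu=1$ and constant $M_n$, and Theorem~\ref{th:ACM} to $\mu=0$ and geometric growth. The theorem fails for \emph{every} sequence violating \eqref{eq:Carleman}, even for $\mu=0$ in Hilbert space (Proposition~\ref{prop:sharp}).

Carleman's condition on the \emph{forward} orbit $(A^ny)$ is the subject of the theorems of Nussbaum \cite{Nus}, Hasegawa \cite{Has} and Chernoff \cite{Che}. In Hilbert space the inverse of a dissipative operator is dissipative, so there the case $\mu=0$ is essentially Hasegawa's theorem for $A^{-1}$. In Banach spaces inversion does not preserve dissipativity. We use instead a Hahn--Banach argument which appears in recent work of Perelmuter \cite{Per}.

We turn to domain convergence. For an arbitrary open set $\Omega\subset\R^d$ let $T_\Omega$ be the Dirichlet heat semigroup, acting on $L^\infty=L^\infty(\R^d)$ by restriction to $\Omega$ and extension by zero. In \cite[Theorem 8.3]{ACM} the sets $\Omega_n,\Omega$ are Dirichlet regular and lie in a fixed ball, $\Omega$ is stable, and $\Omega_n\to\Omega$ in the sense of \cite{AD08}. The conclusion is that $T_{\Omega_n}(z)f\to T_\Omega(z)f$ uniformly for each continuous $f$, for $z$ in compact subsets of some sector. We remove all these hypotheses and obtain a sharp estimate in operator norm. For $\lambda>0$ put
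\[ w_\Omega^\lambda:=\int_0^\infty e^{-\lambda t}T_\Omega(t)1\,dt,\qquad
\delta_\lambda(U,V):=\|w_U^\lambda-w_V^\lambda\|_\infty . \]
Thus $w^\lambda_\Omega$ solves $\lambda w-\Delta w=1$ in $\Omega$ with Dirichlet boundary conditions.

\begin{thm}\label{th:main}
There is a constant $c_d$ such that
\begin{equation}\label{eq:main}
\|T_U(t)-T_V(t)\|_{\Lin(L^\infty)}\le c_d\max\{\lambda,t^{-1}\}\,\delta_\lambda(U,V)
\end{equation}
for all open sets $U,V\subset\R^d$ and all $t,\lambda>0$. The least such constant satisfies
\[ c_d\le\sqrt{\frac d{4\pi}}+13\,d^{1/4}\qquad\text{and}\qquad
\lim_{d\to\infty}\frac{c_d}{\sqrt d}=\frac1{\sqrt{4\pi}} . \]
\end{thm}

For bounded sets we may let $\lambda\to0$. The right side becomes $c_d\,t^{-1}\delta_0(U,V)$, where $\delta_0$ is the uniform distance between the torsion functions. The linear rate is optimal in every dimension. We do not determine $c_d$ exactly for fixed $d$.

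\begin{thm}\label{th:conv}
For arbitrary open sets $\Omega_n,\Omega\subset\R^d$ the following are equivalent:
\begin{itemize}
\item[(i)] $\delta_\lambda(\Omega_n,\Omega)\to0$ for one, equivalently every, $\lambda>0$;
\item[(ii)] $\|T_{\Omega_n}(t)1-T_\Omega(t)1\|_\infty\to0$ for one $t>0$;
\item[(iii)] $T_{\Omega_n}(z)\to T_\Omega(z)$ in the norm of $\Lin(L^\infty)$, uniformly on the set $\{|z|\ge r,\ |\arg z|\le\theta\}$, for all $r>0$ and $0<\theta<\frac\pi2$.
\end{itemize}
\end{thm}

Uniform convergence of elliptic solutions, as in (i), has been studied by Arendt and Daners \cite{AD07,AD08}, who also give parabolic applications, by Biegert and Daners \cite{BD}, and by Bucur \cite{Buc}, who gives a geometric characterization. With an unspecified constant, \eqref{eq:main} follows from a maximum principle and the usual contour integral (cf.\ \cite{MNP}); we treat complex times in this way. The sharp constant requires two further tools: a dimension-free monotonicity formula for the heat kernel, and an inequality for dominated semigroups.

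Section~\ref{sec:2} contains the proof of Theorem~\ref{th:LP} and is independent of the rest. The two tools are developed in Sections~\ref{sec:3} and~\ref{sec:4}. Theorem~\ref{th:main} is proved in Section~\ref{sec:5}, and Theorem~\ref{th:conv} in Section~\ref{sec:6}.

\section{Range conditions for dissipative relations}\label{sec:2}

The following lemma is a Laplace-transformed version, for relations, of \cite[Lemma 1]{Per}, and it is proved in the same way.

\begin{lem}\label{lem:HB}
Let $A$ be a dissipative relation on a complex Banach space $X$, and let $x'\in X'$, $\|x'\|\le1$. There is a holomorphic function $\Psi:\{\re\lambda>0\}\to X'$ such that $\|\Psi(\lambda)\|\le1/\re\lambda$ and
\[ \langle\Psi(\lambda),\lambda x-y\rangle=\langle x',x\rangle\quad\text{for all }(x,y)\in A. \]
\end{lem}

\begin{proof}
Let $\mathcal D$ be the span of the functions $t\mapsto e^{-\lambda t}(x,y)$ with $\re\lambda>0$ and $(x,y)\in A$. For $(u,v)\in\mathcal D$ dissipativity gives
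\[ \|u(t)\|\le\|u(t)-hv(t)\|\le\|u(t+h)\|+h\|\dot u(t)+v(t)\|+o(h)\quad(h\downarrow0). \]
So the Lipschitz function $\|u\|$ satisfies $-\frac d{dt}\|u\|\le\|\dot u+v\|$ almost everywhere, and $\|u(0)\|\le\int_0^\infty\|\dot u+v\|\,dt$. By the Hahn--Banach Theorem there is a functional $\ell$ on $L^1(0,\infty;X)$ with $\|\ell\|\le1$ and $\ell(\dot u+v)=-\langle x',u(0)\rangle$ for all $(u,v)\in\mathcal D$. Put $\langle\Psi(\lambda),x\rangle:=\ell(e^{-\lambda\,\cdot}x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LP}]
Since $\overline A$ is dissipative, we may assume that $A$ is closed.

$(i)\Rightarrow(ii)$ The inverse of $1-A$ is a contraction defined on $X$, so every vector is a Carleman vector at $1$.

$(ii)\Rightarrow(i)$ We may assume that $X$ is complex. Indeed, in the real case $A+iA$ is dissipative on $X+iX$ for the norm $\sup_\theta\|\re(e^{i\theta}x)\|$, and it satisfies (ii).

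By dissipativity $\ran(1-A)$ is closed. Let $x'$ annihilate it, with $\|x'\|\le1$. We must show that $x'=0$. With $\Psi$ from Lemma~\ref{lem:HB} put $\Phi(\lambda):=x'+(1-\lambda)\Psi(\lambda)$. For $(x,y)\in A$ we have $\langle x',\lambda x-y\rangle=(\lambda-1)\langle x',x\rangle$, hence $\langle\Phi(\lambda),y\rangle=\lambda\langle\Phi(\lambda),x\rangle$.

Now let $y$ be a Carleman vector at $\mu$, where $\re\mu\ge0$. Iterating the last identity gives
\[ \langle\Phi(\lambda),y\rangle=(\mu-\lambda)^n\langle\Phi(\lambda),x_n\rangle\qquad(n\ge1). \]
If $\re z\ge1$ and $\lambda=\mu+1/z$, then $\re\lambda\ge|z|^{-2}$, and so $\|\Phi(\lambda)\|\le(|\mu|+3)|z|^2$. Therefore the function
\[ G(z):=\frac{\langle\Phi(\mu+1/z),y\rangle}{(|\mu|+3)z^2}, \]
which is holomorphic for $\re z>0$, satisfies $|G(z)|\le M_n|z|^{-n}$ for $\re z\ge1$ and all $n\ge1$.

Let $s_n:=\max\{1,eL_n\}$, a nondecreasing sequence. If $s>s_n$, there is $k\ge n$ with $M_k^{1/k}<s/e$, whence $|G(1+is)|\le e^{-n}$. Consequently
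\[ \int_{s_1}^\infty\frac{\log|G(1+is)|}{s^2}\,ds
\le-\int_{s_1}^\infty\frac{\#\{n:s_n<s\}}{s^2}\,ds=-\sum_{n\ge1}\frac1{s_n}=-\infty . \]
A bounded holomorphic function on a half-plane whose logarithmic integral over the boundary diverges is zero \cite[Chapter III]{Koo}. Thus $G=0$, and $\langle\Phi(\lambda),y\rangle=0$ for all $\re\lambda>0$. Taking $\lambda=1$ we get $\langle x',y\rangle=0$. By (ii), $x'=0$.

Finally, if the Carleman vectors at $0$ span a dense subspace, then $\ran A$ is dense. Let $(u,0)\in A$. For $(x,y)\in A$ apply dissipativity to $(x+u/\lambda,y)$ and let $\lambda\downarrow0$. This gives $\|u\|\le\|u-y\|$ for all $y\in\ran A$, so $u=0$.
\end{proof}

To recover Theorem~\ref{th:ACM}, let $A$ be dissipative and surjective. By the open mapping theorem there is $C$ such that each $y$ has a preimage under $\overline A$ of norm at most $C\|y\|$. So every vector is a Carleman vector at $0$, and $\overline A$ is $m$-dissipative and injective. As $A$ is already surjective, $A=\overline A$.

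Next we show that the growth condition cannot be relaxed.

\begin{prop}\label{prop:sharp}
There is a closed, densely defined, dissipative operator $A$ on $L^2(0,\infty)$ which is not $m$-dissipative and has the following property. Whenever $(M_n)\subset(0,\infty)$ violates \eqref{eq:Carleman}, the vectors $y$ which can be written as $y=A^nx_n$ with $\|x_n\|\le M_n$ for every $n\ge1$ span a dense subspace.
\end{prop}

\begin{proof}
Let $A:=\{(u',u):u\in H_0^1(0,\infty)\}$. This is a closed, densely defined operator, and it is dissipative since $\re\langle u,u'\rangle=0$. The function $e^{-s}$ is orthogonal to $\ran(1-A)$.

Suppose that $\sum1/L_n<\infty$. For $\eta>0$ put $a_0=\eta$ and $a_k=\min\{\eta,2/L_k\}$. Then $a:=\sum a_k$ tends to $0$ with $\eta$. By \cite[Theorem 1.3.5]{Hor} there is a smooth $\rho\ge0$, supported in $[0,a]$, with $\int\rho=1$ and $|\rho^{(n)}|\le2^n/(a_0\cdots a_n)$. Since $a_k=2/L_k$ for all large $k$,
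\[ |\rho^{(n)}|\le C_\eta L_1\cdots L_n\le C_\eta L_n^n\le C_\eta M_n . \]
For $f\in C_c(0,\infty)$ the function $y=\rho*f$ satisfies $y=A^ny^{(n)}$ and $\|y^{(n)}\|_2\le aC_\eta\|f\|_2M_n$. So a positive multiple of $y$ has the required property. Moreover $y\to f$ in $L^2$ as $\eta\to0$.
\end{proof}

\section{Holomorphic estimates for the Dirichlet Laplacian}\label{sec:3}

Let $\Delta_\Omega$ be the Laplacian on $L^2(\Omega)$ with form domain $H^1_0(\Omega)$. For $\re z>0$ let $p_\Omega(z,x,y)$ be the kernel of $e^{z\Delta_\Omega}$, extended by zero outside $\Omega\times\Omega$. Put $g(t,y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}$.

We use the following standard facts \cite{Dav,Gri}. The kernel is smooth inside $\Omega$ and holomorphic in $z$, and $|p_\Omega(z,x,y)|\le(4\pi\re z)^{-d/2}$. For $t>0$ and $U\subset V$,
\[ 0\le p_U(t,x,y)\le p_V(t,x,y)\le g(t,x-y), \]
and $p_{\Omega_k}(t,x,y)\uparrow p_\Omega(t,x,y)$ if $\Omega_k\uparrow\Omega$. We repeat an argument of Davies \cite[Section 3.4]{Dav} to make clear that its constants do not depend on $\Omega$.

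\begin{lem}\label{lem:complex}
If $|\arg z|<\beta<\frac\pi2$, then
\[ |p_\Omega(z,x,y)|\le(4\pi|z|\cos\beta)^{-d/2}
\exp\Big(-\frac{|x-y|^2\sin(\beta-|\arg z|)}{4|z|\sin\beta}\Big). \]
\end{lem}

\begin{proof}
On the sector $-\beta\le\arg\zeta\le0$ consider
\[ (4\pi/\zeta)^{d/2}\,p_\Omega(1/\zeta,x,y)\exp\Big(\frac{-ie^{i\beta}\zeta|x-y|^2}{4\sin\beta}\Big). \]
Its modulus is at most $Ce^{C|\zeta|}$, and at most $(\cos\beta)^{-d/2}$ on both boundary rays. The Phragm\'en--Lindel\"of Theorem gives the claim for $\arg z\ge0$. The other case follows by conjugation.
\end{proof}

Hence $T_\Omega(z)f=\int p_\Omega(z,\cdot,y)f(y)\,dy$ defines a semigroup on $L^\infty$ which is bounded on each sector $|\arg z|\le\theta<\frac\pi2$, uniformly in $\Omega$. It is holomorphic, as one sees by pairing with $L^1$ and using \cite[Theorem A.7]{ABHN}. Its generator is the relation $A_\Omega$ with resolvent $R_\Omega(\lambda)=\int_0^\infty e^{-\lambda t}T_\Omega(t)\,dt$, see \cite[Theorem 5.2]{ACM}.

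The bounds obtained from Lemma~\ref{lem:complex} are too crude in high dimension. The next estimate does not involve $d$ at all. Gaussian-weighted $L^2$ estimates for derivatives of heat kernels are known from work of Grigor'yan \cite{Gri95}, and Vogt \cite{Vog} used weighted estimates to follow the dimension in $L^\infty$ bounds. The point here is an exact cancellation for the weight $1/g$.

\begin{thm}\label{th:mono}
Let $\Omega\subset\R^d$ be open, $x\in\R^d$ and $v(t,y):=p_\Omega(t,x,y)/g(t,x-y)$. Then
\[ \int_{\R^d}\big(v^2+(t\,\partial_tv)^2\big)\,g(t,x-y)\,dy\le1\qquad(t>0). \]
\end{thm}

\begin{proof}
We may assume that $x=0\in\Omega$. We may also assume that $\Omega$ is bounded. Indeed, the kernels of $\Omega\cap B(0,k)$ converge pointwise to $p_\Omega$, their time derivatives converge by Vitali's Theorem, and Fatou's Lemma applies.

Write $p=p_\Omega(t,0,y)$, $q:=t\dot v$ and $(f,\varphi):=\int_\Omega f\varphi\,g\,dy$, and let $\|\cdot\|$ be the corresponding time-dependent norm. Since $\Omega$ is bounded, $v$ and $q$ belong to $C^\infty((0,\infty);H_0^1(\Omega))$. We have to show that $N(t):=\|v\|^2+\|q\|^2\le1$.

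a) \emph{$N$ is bounded.} With $H:=|y|^2/4t-d/2$ we have
\begin{equation}\label{eq:tp}
t\dot p=(vH+q)g .
\end{equation}
Lemma~\ref{lem:complex} and Cauchy's estimate on the circle $|z-t|=\eta t$, with $\eta$ small, give $|t\dot p|\le Ct^{-d/2}e^{-3|y|^2/16t}$. So $\int(t\dot p)^2/g\,dy$ is bounded in $t$. The claim follows since $0\le v\le1$ and $\int_{\R^d} H^2g\,dy=d/2$.

b) \emph{The derivative of $N$.} From $\dot p=\Delta p$, $\dot g=\Delta g$ and $\nabla g=-\frac y{2t}g$ we get
\[ \dot v=\Delta v-\frac yt\cdot\nabla v,\qquad
\dot q=\Delta q-\frac yt\cdot\nabla q+\frac{q+y\cdot\nabla v}t . \]
Both equations have the form $\dot f=\Delta f-\frac yt\cdot\nabla f+k$. Testing with $\varphi g$, where $\varphi\in H_0^1(\Omega)$, yields
\begin{equation}\label{eq:weak}
(\dot f,\varphi)=-(\nabla f,\nabla\varphi)-\frac1{2t}(y\cdot\nabla f,\varphi)+(k,\varphi).
\end{equation}
Moreover $\int f^2\dot g=\int f^2\Delta g=\frac1t(y\cdot\nabla f,f)$. Hence
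\begin{equation}\label{eq:energy}
\frac d{dt}\|f\|^2=-2\|\nabla f\|^2+2(k,f).
\end{equation}
Taking $f=v$ and $\varphi=q$ in \eqref{eq:weak}, we find
\[ \frac1t(q+y\cdot\nabla v,q)=-\frac1t\|q\|^2-2(\nabla v,\nabla q). \]
Adding \eqref{eq:energy} for $f=v$ and for $f=q$ therefore gives
\[ \dot N=-2\|\nabla(v+q)\|^2-\frac2t\|q\|^2 . \]

c) Since $\|v\|\le1$, we have $\|q\|^2\ge N-1$. By b), $t^2(N(t)-1)$ is nonincreasing. By a), it tends to $0$ as $t\downarrow0$. Thus $N\le1$.
\end{proof}

\begin{cor}\label{cor:K}
For every open $\Omega\subset\R^d$, $t>0$ and $0\le f\in L^\infty$,
\[ -t\,\dot T_\Omega(t)f\le\big(\sqrt{d/4\pi}+1\big)\|f\|_\infty . \]
\end{cor}

\begin{proof}
By \eqref{eq:tp}, $-t\dot p\le(H^-+|q|)g$, and $\int|q|g\le1$ by Theorem~\ref{th:mono}. With $m=d/2$, polar coordinates and Stirling's inequality give
\[ \int H^-g\,dy=\frac1{\Gamma(m)}\int_0^m(m-s)s^{m-1}e^{-s}ds=\frac{m^me^{-m}}{\Gamma(m)}\le\sqrt{\frac m{2\pi}} .\qedhere \]
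\end{proof}

\section{Dominated semigroups}\label{sec:4}

In this section we pass from resolvents to semigroups by positivity alone. As a result the constant of Corollary~\ref{cor:K} enters only once.

\begin{prop}\label{prop:dom}
Let $S,T_1,T_2:(0,\infty)\to\Lin(L^\infty)$ be strongly continuous semigroups of contractions with $0\le S(t)\le T_j(t)$ for $j=1,2$. Assume that $S$ is differentiable and that, for some $K\ge0$, one has $-t\dot S(t)f\le K\|f\|_\infty$ for all $t>0$ and $f\ge0$. Put
\[ F(t):=T_1(t)1+T_2(t)1-2S(t)1,\qquad\widehat F(\lambda):=\int_0^\infty e^{-\lambda r}F(r)\,dr . \]
Then, with $s=\sqrt{K+1}$,
\[ \|F(t)\|_\infty\le(1+s)(1+e+s)\,t^{-1}\|\widehat F(1/t)\|_\infty\qquad(t>0). \]
\end{prop}

\begin{proof}
Rescaling time, we may take $t=1$. Let $\delta:=\|\widehat F(1)\|_\infty$. By the semigroup law, for all $a,r>0$,
\begin{equation}\label{eq:split}
F(a+r)=S(a)F(r)+E(a,r),
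\end{equation}
where $E(a,r):=\sum_{j}(T_j(a)-S(a))T_j(r)1$. Both terms are nonnegative. Also $E(a,r)$ is nonincreasing in $r$, because $T_j(r)1$ is. Fix $a,b>0$ with $a+b=1$.

For $0<r\le b$ we have $E(a,b)\le E(a,r)\le F(a+r)$. Multiplying by $e^{-a-r}\ge e^{-1}$ and integrating over $(0,b)$ gives $E(a,b)\le e\delta/b$.

Next let $f:=\int_0^\infty e^{-r}S(r)F(b)\,dr$. By \eqref{eq:split}, $S(r)F(b)\le F(r+b)$, and so $0\le f\le e^b\delta\le\delta/a$. We differentiate $S(\sigma)f=e^\sigma\int_\sigma^\infty e^{-r}S(r)F(b)\,dr$ at $\sigma=a$ and obtain
\[ S(a)F(b)=S(a)f-\dot S(a)f\le\Big(1+\frac Ka\Big)\frac\delta a\le\frac{s^2}{a^2}\,\delta . \]
Thus $0\le F(1)\le(s^2/a^2+e/b)\delta$. Choose $b=1/(1+s)$.
\end{proof}

\section{Domain stability for the heat equation}\label{sec:5}

Let $U,V\subset\R^d$ be open and $W:=U\cap V$. We put
\[ F(t):=T_U(t)1+T_V(t)1-2T_W(t)1\ge0, \]
so that $\widehat F(\lambda)=w^\lambda_U+w^\lambda_V-2w^\lambda_W$. Since $|p_U-p_V|\le p_U+p_V-2p_W$, the operator norms on $L^\infty$ satisfy
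\begin{equation}\label{eq:dom}
\|T_U(t)-T_V(t)\|\le\|F(t)\|_\infty,\qquad
\|R_U(\lambda)-R_V(\lambda)\|\le\|\widehat F(\lambda)\|_\infty .
\end{equation}
For bounded sets, $\widehat F(0)$ is the mean distance between the Brownian exit times from $U$ and $V$. Dokuchaev \cite{Dok} estimated this distance by mean exit times when the regions are smooth. We need a maximum principle of this kind without any regularity.

\begin{lem}\label{lem:max}
Let $\lambda>0$ and $c,M\ge0$. If $w_U^\lambda+w_V^\lambda\le c+M\min\{w_U^\lambda,w_V^\lambda\}$ almost everywhere, then $\|\widehat F(\lambda)\|_\infty\le c$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$, $f(x):=e^{-\varepsilon|x|}$ and $u_\Omega:=R_\Omega(\lambda)f$. Since $f\in L^2$, we have $0\le u_\Omega\in H_0^1(\Omega)\subset H^1(\R^d)$, and $\lambda u_\Omega-\Delta u_\Omega=f$ weakly in $\Omega$. As $f$ is $\varepsilon$-Lipschitz,
\[ |u_\Omega-fw^\lambda_\Omega|\le\varepsilon\int_0^\infty\!\!\int e^{-\lambda t}g(t,y)|y|\,dy\,dt=:C\varepsilon . \]
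Hence $u_U+u_V\le c'+M\min\{u_U,u_V\}$ with $c':=c+(M+2)C\varepsilon$.

Let $h:=u_U+u_V-2u_W$ and $\varphi:=(h-c')^+\in H^1(\R^d)$. Then $\varphi=\min\{\varphi,Mu_U,Mu_V\}$. Choose $\alpha_n\in C_c^\infty(U)$ and $\beta_n\in C_c^\infty(V)$ converging in $H^1$ to $u_U$ and $u_V$. The functions $\min\{\varphi,M\alpha_n^+,M\beta_n^+\}$ have compact support in $W$ and converge to $\varphi$ in $H^1$. So $\varphi\in H_0^1(W)$, and it is a test function for all three equations. This gives
\[ 0=\int\nabla h\cdot\nabla\varphi+\lambda\int h\varphi=\int|\nabla\varphi|^2+\lambda\int(\varphi+c')\varphi . \]
Thus $\varphi=0$, that is, $h\le c'$. Now let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{cor:res}
For all $\lambda,\mu>0$ one has $\mu\|\widehat F(\mu)\|_\infty\le\max\{\lambda,\mu\}\,\delta_\lambda(U,V)$.
\end{cor}

\begin{proof}
Let $\mu\le\lambda$. Since $T_\Omega(t)1$ is nonnegative and nonincreasing in $t$, we have $\mu w_\Omega^\mu\le\lambda w_\Omega^\lambda\le\lambda w_\Omega^\mu$. Using $a+b=|a-b|+2\min\{a,b\}$ we get
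\[ \mu(w_U^\mu+w_V^\mu)\le\lambda(w_U^\lambda+w_V^\lambda)\le\lambda\delta_\lambda(U,V)+2\lambda\min\{w_U^\mu,w_V^\mu\}, \]
and Lemma~\ref{lem:max} applies. For $\mu>\lambda$ use $0\le\widehat F(\mu)\le\widehat F(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
a) \emph{The upper bound.} By Corollary~\ref{cor:K} we may apply Proposition~\ref{prop:dom} with $S=T_W$, $T_1=T_U$, $T_2=T_V$ and $s^2=\sqrt{d/4\pi}+2$. In view of \eqref{eq:dom} and Corollary~\ref{cor:res}, this proves \eqref{eq:main}. Since $s\le1.52\,d^{1/4}$,
\[ c_d\le(1+s)(1+e+s)=\sqrt{\frac d{4\pi}}+3+e+(2+e)s\le\sqrt{\frac d{4\pi}}+13\,d^{1/4}. \]

b) \emph{The lower bound.} Let $d\ge3$, fix $0=\beta_0<\beta_1<\beta_2$, and put $r_j^2:=2d+\beta_j\sqrt{8d}$. Take $U=B(0,r_0)$ and $V=B(0,r_2)$. The torsion function of $B(0,r)$ is $(r^2-|x|^2)^+/2d$, so $\delta_0(U,V)=\beta_2\sqrt{2/d}$.

Let $m_j:=\int_{|y|<r_j}g(1,y)\,dy$. For the measure $g(1,y)\,dy$ the variables $y_i^2$ are independent and identically distributed, with mean $2$ and variance $8$. By the central limit theorem, $m_j\to\mathcal N(\beta_j)$ as $d\to\infty$, where $\mathcal N$ is the standard normal distribution function.

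Clearly $(T_U(1)1)(0)\le m_0$. Let $f\in C_c(B(0,r_1))$ with $0\le f\le1$. Then $f$, and hence $T_{\R^d}(t)f$, lies below the superharmonic function $\min\{1,(r_1/|x|)^{d-2}\}$. The parabolic maximum principle in $V$ gives $T_{\R^d}(t)f-T_V(t)f\le(r_1/r_2)^{d-2}$. Letting $f$ increase to the indicator function of $B(0,r_1)$, we find $(T_V(1)1)(0)\ge m_1-(r_1/r_2)^{d-2}$.

Both $T_U(1)1$ and $T_V(1)1$ are continuous near $0$. So \eqref{eq:main}, with $\lambda\to0$, yields
\[ m_1-m_0-(r_1/r_2)^{d-2}\le c_d\,\beta_2\sqrt{2/d}. \]
As $d\to\infty$, $1-r_1/r_2$ is of exact order $d^{-1/2}$, so $(r_1/r_2)^{d-2}\to0$. Therefore
\[ \liminf_{d\to\infty}\frac{c_d}{\sqrt d}\ge\frac{\mathcal N(\beta_1)-\mathcal N(0)}{\sqrt2\,\beta_2}. \]
Let $\beta_1\uparrow\beta_2$ and then $\beta_2\downarrow0$. The right side tends to $1/\sqrt{4\pi}$.
\end{proof}

Balls also show that the linear rate is optimal for each $d$. Let $P(t):=(T_{B(0,1)}(t)1)(0)$ and choose $t$ with $P'(t)<0$. For $U=B(0,1)$ and $V=B(0,r)$ the left side of \eqref{eq:main} is at least $P(t/r^2)-P(t)$. As $r\downarrow1$ this is asymptotic to $2d\,t^2|P'(t)|\cdot t^{-1}\delta_0(U,V)$.

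Here is a geometric consequence. It applies, for instance, to a slit disc, which is not stable.

\begin{cor}
Let $U,V\subset\R^2$ be bounded open sets whose complements are connected and at Hausdorff distance $\varepsilon$. Then, with an absolute constant $C$,
\[ \|T_U(t)-T_V(t)\|_{\Lin(L^\infty)}\le C\,\varepsilon^{1/2}t^{-1/4}\qquad(t>0). \]
\end{cor}

\begin{proof}
By scaling we may take $t=1$. Let $\Omega\in\{U,V\}$, and let $x\in\Omega$ be at distance $\rho$ from $\partial\Omega$. Let $Y$ be Brownian motion with generator $\Delta$ started at $x$. By Beurling's projection theorem \cite[Section III.9]{GM}, $Y$ reaches $\partial B(x,r)$ before leaving $\Omega$ with probability at most $C(\rho/r)^{1/2}$. So the exit time $\sigma$ from $\Omega\cap B(x,1)$ satisfies
\[ 4\,\mathbb E\sigma=\mathbb E|Y_\sigma-x|^2\le\int_0^12Cr(\rho/r)^{1/2}\,dr . \]
Hence $w^1_\Omega(x)\le\mathbb E\sigma+\mathbb P(Y_\sigma\in\Omega)\le C'\rho^{1/2}$. It follows that $u:=w_U^1-w_V^1$ is continuous on $\R^2$ and that $|u|\le C'\varepsilon^{1/2}$ outside $W$. Since $u=\Delta u$ in $W$, the maximum principle gives $\delta_1(U,V)\le C'\varepsilon^{1/2}$. Now apply \eqref{eq:main}.
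\end{proof}

\section{Characterization of domain convergence}\label{sec:6}

We first extend \eqref{eq:main} to complex times, with a larger constant.

\begin{prop}\label{prop:complex}
For $0<\theta<\frac\pi2$ there is $C=C(d,\theta)$ such that
\[ \|T_U(z)-T_V(z)\|_{\Lin(L^\infty)}\le C\max\{\lambda,|z|^{-1}\}\,\delta_\lambda(U,V) \]
for all open $U,V\subset\R^d$, all $\lambda>0$ and all $z\ne0$ with $|\arg z|\le\theta$.
\end{prop}

\begin{proof}
Fix $\alpha\in(\theta,\frac\pi2)$. By Lemma~\ref{lem:complex} and \cite[Theorem 7.1]{ACM} there is $M$, independent of $\Omega$, such that $\|\nu R_\Omega(\nu)\|\le M$ for $|\arg\nu|\le\alpha+\frac\pi2$. Let $\mu:=1/|z|$. Let $\Gamma$ consist of the rays $\arg\nu=\pm(\alpha+\frac\pi2)$, $|\nu|\ge\mu$, joined by the arc of the circle $|\nu|=\mu$ which passes through $\mu$. By the proof of \cite[Theorem 2.6.1]{ABHN},
\[ T_\Omega(z)=\frac1{2\pi i}\int_\Gamma e^{\nu z}R_\Omega(\nu)\,d\nu,
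\qquad\int_\Gamma|e^{\nu z}|\,|d\nu|\le C(\theta,\alpha)\,\mu . \]
The resolvent identity shows that $R_U(\nu)-R_V(\nu)$ equals
\[ \big(I+(\mu-\nu)R_U(\nu)\big)\big(R_U(\mu)-R_V(\mu)\big)\big(I+(\mu-\nu)R_V(\nu)\big). \]
By \eqref{eq:dom} its norm is at most $(1+2M)^2\|\widehat F(\mu)\|_\infty$ for $\nu\in\Gamma$. Corollary~\ref{cor:res} completes the proof.
\end{proof}

The last lemma explains why a single time suffices in Theorem~\ref{th:conv}.

\begin{lem}\label{lem:onetime}
Given $t,\lambda,\varepsilon>0$, there is $M\ge0$ such that $w_\Omega^\lambda\le\varepsilon+M\,T_\Omega(t)1$ for all open $\Omega\subset\R^d$.
\end{lem}

\begin{proof}
Otherwise there are open sets $\Omega_k$ and points $x_k$ such that the functions $P_k(z):=\int p_{\Omega_k}(z,x_k,y)\,dy$ satisfy
\[ \frac1\lambda\ge\int_0^\infty e^{-\lambda s}P_k(s)\,ds>\varepsilon+kP_k(t). \]
Then $P_k(t)\to0$, and by monotonicity $P_k\to0$ on $[t,\infty)$. By Lemma~\ref{lem:complex} the $P_k$ are holomorphic and locally uniformly bounded on the right half-plane. Vitali's Theorem gives $P_k\to0$ on $(0,\infty)$. Since $0\le P_k\le1$ there, the integrals tend to $0$, a contradiction.
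\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
If (i) holds for one $\lambda$, then (iii) holds by Proposition~\ref{prop:complex}. Clearly (iii) implies (ii).

Assume (ii), and let $\lambda,\varepsilon>0$. Put $U=\Omega_n$, $V=\Omega$ and $\eta_n:=\|T_U(t)1-T_V(t)1\|_\infty$. By monotonicity in time, $T_U(t)1\le Cw_U^\lambda$ and $T_V(t)1\le Cw_V^\lambda$ with $C=\lambda/(1-e^{-\lambda t})$. With $M$ from Lemma~\ref{lem:onetime} we obtain
\[ w_U^\lambda+w_V^\lambda\le2\varepsilon+M\eta_n+2MC\min\{w_U^\lambda,w_V^\lambda\}. \]
Lemma~\ref{lem:max} and \eqref{eq:dom} give $\delta_\lambda(\Omega_n,\Omega)\le2\varepsilon+M\eta_n$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves (i) for every $\lambda>0$.
\end{proof}

In the setting of \cite[Theorem 8.3]{ACM}, the semigroups considered there are the restrictions of ours to continuous functions, by the proof of \cite[Theorem 8.2]{ACM}. Condition (i) holds by \cite[Theorem 6.3]{ACM}. Hence the convergence obtained there takes place in operator norm, on the whole open right half-plane, and uniformly for large times.

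\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{ACM} W. Arendt, I. Chalendar and B. Moletsane, Semigroups generated by multivalued operators and domain convergence for parabolic problems, arXiv:2305.00500.

\bibitem{AD07} W. Arendt and D. Daners, Uniform convergence for elliptic problems on varying domains, \emph{Math. Nachr.} 280 (2007), 28--49.

\bibitem{AD08} W. Arendt and D. Daners, Varying domains: stability of the Dirichlet and the Poisson problem, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 21--39.

\bibitem{BD} M. Biegert and D. Daners, Local and global uniform convergence for elliptic problems on varying domains, \emph{J. Differential Equations} 223 (2006), 1--32.

\bibitem{Buc} D. Bucur, Characterization of the shape stability for nonlinear elliptic problems, \emph{J. Differential Equations} 226 (2006), 99--117.

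\bibitem{Che} P. R. Chernoff, Some remarks on quasi-analytic vectors, \emph{Trans. Amer. Math. Soc.} 167 (1972), 105--113.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.

\bibitem{Dok} N. Dokuchaev, On $L_1$-distance between first exit times from two regions, arXiv:math/0303257.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge Univ. Press, 2005.

\bibitem{Gri95} A. Grigor'yan, Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold, \emph{J. Funct. Anal.} 127 (1995), 363--389.

\bibitem{Gri} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, Amer. Math. Soc., 2009.

\bibitem{Has} M. Hasegawa, On quasi-analytic vectors for dissipative operators, \emph{Proc. Amer. Math. Soc.} 29 (1971), 81--84.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

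\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge Univ. Press, 1988.

\bibitem{LP} G. Lumer and R. S. Phillips, Dissipative operators in a Banach space, \emph{Pacific J. Math.} 11 (1961), 679--698.

\bibitem{MNP} D. Mugnolo, R. Nittka and O. Post, Convergence of sectorial operators on varying Hilbert spaces, arXiv:1007.3932.

\bibitem{Nus} A. E. Nussbaum, Quasi-analytic vectors, \emph{Ark. Mat.} 6 (1965), 179--191.

\bibitem{Per} M. A. Perelmuter, Extensions of dissipative and conservative operators in Banach spaces, arXiv:2511.17686.

\bibitem{Vog} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds, arXiv:1611.03676.

\end{thebibliography}
\end{document}
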